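\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Sign}{\operatorname{Sign}}
\newenvironment{Restate}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\it}{\par\medskip}

\begin{document}

\title[Contractible Manifolds in One Proper Homotopy Type]{Contractible Open Manifolds Are Not Properly Rigid in Any Dimension Above Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

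\begin{abstract}
In this paper, we construct compact contractible manifolds of dimensions five and seven whose interiors are properly homotopy equivalent but not homeomorphic. These are the two dimensions left open by D.~Kim. In particular, there are smooth homology $4$-spheres that are homotopy equivalent but not topologically h-cobordant. We then stack homology cobordisms to show that, for every $n\ge4$, a single proper homotopy type contains a continuum of contractible open $n$-manifolds. For every $n\ge5$, proper rigidity fails even among universal covers of closed aspherical manifolds. In odd dimensions, the obstruction is the $\rho$-invariant of a lens space, which we detect on a hypersurface in a five-fold cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper, we study how far the proper homotopy type of a contractible open manifold is from determining the manifold. All manifolds are oriented, and they are topological unless we say otherwise. Homology spheres are integral. Homeomorphisms need not preserve orientation.

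The classical families of contractible open manifolds, such as that of Curtis and Kwun \cite{CK}, are told apart by their fundamental groups at infinity. That is a proper homotopy invariant, so those families leave the following problem untouched.

\begin{Problem}[Proper Rigidity Problem]
For which $n$ are properly homotopy equivalent contractible open $n$-manifolds necessarily homeomorphic? What if both are interiors of compact manifolds?
\end{Problem}

Kim \cite{Kim} recently answered the second question in all but two dimensions. Such interiors are homeomorphic when $n=3,4$. For even $n\ge6$ and odd $n\ge9$, one proper homotopy type contains infinitely many of them. Dimensions five and seven are left unresolved in \cite{Kim}, and no claim is made there about $4$-manifolds that are not interiors of compact ones.

Kim's odd-dimensional examples use Weinberger's higher $\rho$-invariant \cite{Weinberger} of the boundary. This requires the boundary to be \textit{antisimple}: up to chain equivalence, its chain complex must vanish in the middle dimension. Our argument has no such requirement. We fill the boundary by a rationally aspherical singular space instead.

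Our main results are as follows.

\begin{Theorem}[Interiors of Compact Manifolds]\label{thmA}
For every odd $n\ge5$, there are infinitely many compact contractible $n$-manifolds whose interiors are properly homotopy equivalent and pairwise non-homeomorphic. For $n\ge7$, the compact manifolds can be taken smooth. For $n=5$, there are arbitrarily large finite families in which they are smooth.
\end{Theorem}

Together with \cite{Kim}, this shows that for $n\ge3$ proper rigidity holds among interiors of compact contractible $n$-manifolds exactly when $n\le4$. Without the compactness assumption, rigidity fails in dimension four as well.

\begin{Theorem}[A Continuum in One Proper Homotopy Type]\label{thmB}
For every $n\ge4$, there is a continuum of smooth contractible open $n$-manifolds that are properly homotopy equivalent and pairwise non-homeomorphic.
\end{Theorem}

Closed aspherical manifolds with isomorphic fundamental groups have properly homotopy equivalent universal covers, and the Borel Conjecture predicts that these covers are homeomorphic. The next theorem shows that the proper homotopy equivalence alone does not suffice. We do not claim that the groups in it are isomorphic.

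\begin{Theorem}[Universal Covers]\label{thmC}
For every $n\ge5$, there are arbitrarily large finite families of closed aspherical $n$-manifolds whose universal covers are properly homotopy equivalent and pairwise non-homeomorphic. For $n\ge6$, there are infinite families.
\end{Theorem}

Several ingredients are due to others. For $n\ge5$, our ends are pseudo-collars in the sense of Guilbault \cite{Guilbault}, and our manifolds are infinite sums as in \cite{CK}. Stacks of one-sided h-cobordisms whose layers are labelled by primes appear in Rolland \cite{Rolland}, where the labels change the fundamental group at infinity. For even $n\ge6$, we use the same homology spheres as \cite{Kim}. For $n=4$, the layers are those of the weak collars of Freedman and Quinn \cite{FQ}; exotic four-dimensional ends with finite fundamental group were studied by Kwasik and Schultz \cite{KwS}. The idea of measuring a $\rho$-invariant in positive codimension is Weinberger's \cite{Weinberger}, and the hypersurface argument in Claim~\ref{claimsig} is Novikov's \cite{Novikov}. The main new steps are the homology spheres of Section~\ref{secspheres} and the obstruction of Section~\ref{secobstruction}.

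\section{A Stacking Construction for Contractible Open Manifolds}

In this section, we build contractible open manifolds from sequences of homology spheres and compute their proper homotopy types.

A map of connected spaces is \textit{acyclic} if it is a homology isomorphism for every local coefficient system on the target. Such a map is onto on $\pi_1$ with perfect kernel, and it is a homotopy equivalence if that kernel is trivial. Homotopy pushouts of acyclic maps are acyclic. We will use topological transversality \cite{KS,FQ} and the following facts.

\begin{itemize}
\item[(F1)] Every homology sphere bounds a compact contractible manifold. A smooth homology $4$-sphere bounds a smooth one. So does a smooth homology sphere of higher dimension, after connected sum with a homotopy sphere \cite{Kervaire,FQ}.
\item[(F2)] Let $Y$ be a compact connected $4$-manifold and $f:Y\to X$ an acyclic map, with $\pi_1X$ finite or virtually cyclic. There is a cobordism $R$ rel boundary from $Y$ to a manifold $Y^+$ such that $Y^+\hookrightarrow R$ is a homotopy equivalence and $f$ extends to a homotopy equivalence $R\to X$. This is the plus construction \cite[\S11.1]{FQ}.
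\item[(F3)] Every contractible open manifold is smoothable \cite{KS,FQ}.
\item[(F4)] A proper map of one-ended, finite-dimensional, locally finite complexes is a proper homotopy equivalence if it induces isomorphisms on all homotopy groups and all homotopy pro-groups at infinity \cite[\S17.1]{Geoghegan}.
\end{itemize}

\begin{Definition}
A \textbf{homology collar} in an open manifold is a closed, connected, codimension-zero submanifold $U$ which is a neighborhood of infinity, has compact bicollared boundary, and for which $\partial U\hookrightarrow U$ is acyclic.
\end{Definition}

\begin{Definition}
A \textbf{$\Lambda$-marking} of a connected manifold is a homomorphism from its fundamental group to the group $\Lambda$. A \textbf{$\Lambda$-homology cobordism} is a compact $\Lambda$-marked cobordism $(W,N,N')$ with $H_*(W,N;\BZ\Lambda)=0$. By duality, $H_*(W,N';\BZ\Lambda)=0$ as well.
\end{Definition}

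\begin{Lemma}[Comparison of Collars]\label{lemcompare}
Let $U$ and $U'\subset\Int U$ be homology collars, where $\partial U=\Sigma\#\Sigma_*$ is a sum of homology spheres. Let $U$ have a $\Lambda$-marking that is trivial on $\pi_1\Sigma_*$. Then $\Sigma$ and $\partial U'$, with the induced markings, are $\Lambda$-homology cobordant.
\end{Lemma}

\begin{proof}
Let $W=U\setminus\Int U'$. With $\BZ\Lambda$ coefficients, we have $H_*(U,\partial U)=0$ and $H_*(U,W)=H_*(U',\partial U')=0$. Hence $H_*(W,\partial U)=0$. Now attach to $W$ the cobordism $(\Sigma\times I)\natural\Delta_*$ from $\Sigma$ to $\partial U$, where $\Delta_*$ is contractible with boundary $\Sigma_*$.
\end{proof}

A \textit{stack} is an open manifold $M=W_0\cup W_1\cup\cdots$, where $W_0$ is compact with boundary $N_1$, and $W_j$ is a compact cobordism from $N_j$ to $N_{j+1}$ for $j\ge1$. We write $U_j=\bigcup_{i\ge j}W_i$.

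\begin{Lemma}\label{lemstack}
Let $c_j:X_{j+1}\to X_j$, $j\ge0$, be maps of finite connected complexes, with $X_0$ a point. Let $M$ be a stack in which $N_j\hookrightarrow W_j$ is acyclic for $j\ge1$. Suppose there are homotopy equivalences $e_j:W_j\to X_j$ with
\[
e_j|N_{j+1}\simeq c_j\circ e_{j+1}|N_{j+1}.
\]
Then $M$ is contractible, each $U_j$ with $j\ge1$ is a homology collar homotopy equivalent to $X_j$, and $M$ is properly homotopy equivalent to the union of the mapping cylinders of the $c_j$.
\end{Lemma}

\begin{proof}
The inclusion $W_j\hookrightarrow W_j\cup W_{j+1}$ is a pushout of an acyclic map, so it is acyclic. The displayed homotopy shows that the kernel of $\pi_1N_{j+1}\to\pi_1W_{j+1}$ dies in $\pi_1W_j$. By van Kampen's theorem, the inclusion is a homotopy equivalence. It follows that each $W_j\hookrightarrow U_j$ is a homotopy equivalence, which proves the first two assertions.

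By homotopy extension, there is a map from $W_j$ to the cylinder of $c_j$ which is homotopic to $e_j$ and equals $e_j$ on $N_j$ and $e_{j+1}$ on $N_{j+1}$. These maps assemble to a proper map, which carries each $U_j$ to the corresponding union of cylinders by a homotopy equivalence. Now apply (F3) and (F4).
\end{proof}

We also need a standard way of straightening maps.

\begin{Lemma}\label{lemstraight}
Let $f:Y'\to Y$ be an acyclic map of degree one between closed manifolds. Let $\nu\subset Y$ be a closed tubular neighborhood of a point or a circle of codimension at least three. After a homotopy, $f$ is a homeomorphism over $\nu$ and restricts to an acyclic map between the exteriors. If $f$ is a homotopy equivalence, so is this restriction.
\end{Lemma}

\begin{proof}
Make $f$ transverse to the point or circle, with preimage $C$. Passing to exteriors does not change fundamental groups, and $f$ is onto on $\pi_1$. So any two components of $C$ can be joined by an arc in the exterior whose image is homotopic, rel endpoints, into $\partial\nu$. A handle exchange along this arc changes $f$ by a homotopy. It cancels two points of opposite sign, or replaces two circles by their oriented band sum.

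We may thus assume that $C$ is one point, or one circle mapped with degree one. A further homotopy makes $f$ a homeomorphism over $\nu$. The assertions about the exteriors follow from excision and the five lemma.
\end{proof}

For a closed connected manifold $\Sigma$, let $\Sigma^\circ$ denote the complement of an open ball.

\begin{Proposition}[Infinite Sums]\label{propsum}
Let $n\ge4$. For $i\ge1$, let $f_i:\Sigma_i\to P_i$ be a degree one map of smooth homology $(n-1)$-spheres. If $n\ge5$, assume that $f_i$ is a homotopy equivalence. If $n=4$, assume that $f_i$ is acyclic and $\pi_1P_i$ is finite. Then there is a contractible stack $M(\Sigma_1,\Sigma_2,\ldots)$ with the following properties.
\begin{enumerate}
\item Its proper homotopy type depends only on the sequence $(P_i)$.
\item For $j\ge1$, $U_j$ is a homology collar with boundary $\Sigma_1\#\cdots\#\Sigma_j$.
\item We have $\pi_1U_j=\pi_1P_1*\cdots*\pi_1P_j$, and $\pi_1\partial U_j\to\pi_1U_j$ is induced by the $f_i$.
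\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lemstraight}, we may regard $f_i$ as a map $\Sigma_i^\circ\to P_i^\circ$ that is the identity on the boundary. There is a compact manifold $B_i$ with $\partial B_i=\partial(\Sigma_i^\circ\times I)$, together with a homotopy equivalence $B_i\to P_i^\circ$ that equals $f_i\circ\mathrm{pr}$ on the boundary. Indeed, take $B_i=\Sigma_i^\circ\times I$ if $n\ge5$, and apply (F2) to this product if $n=4$.

Fix disjoint balls $D_1,D_2,\ldots$ in $S^{n-1}$. For $j\ge1$, form $N_j$ by replacing $D_i$ with $\Sigma_i^\circ$ for $i\le j$, and form $X_j$ in the same way from the $P_i^\circ$. Let $c_j:X_{j+1}\to X_j$ send $P_{j+1}^\circ$ into $D_{j+1}$ and be the identity elsewhere. The $f_i$ give an acyclic map $N_j\to X_j$.

Let $\Delta_i$ be contractible with boundary $\Sigma_i^\circ\cup D_i$. To obtain $W_j$, start with $N_j\times I$, replace each $\Sigma_i^\circ\times I$ by $B_i$, and attach $\Delta_{j+1}$ along $D_{j+1}\times\{1\}$. Let $W_0=\Delta_1$. The maps $B_i\to P_i^\circ$, the projection on the remaining part of $N_j\times I$, and a retraction $\Delta_{j+1}\to D_{j+1}$ together give a homotopy equivalence $e_j:W_j\to X_j$.

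On $N_{j+1}$, the maps $e_j$ and $c_je_{j+1}$ agree off $\Sigma_{j+1}^\circ$, and both send $\Sigma_{j+1}^\circ$ into a ball. They are therefore homotopic, and Lemma~\ref{lemstack} applies.
\end{proof}

\section{Some Preliminaries on $\rho$-Invariants}

In this section, we recall what we need from \cite[\S\S13A, 14B, 14E]{Wall}.

Let $G$ be a finite group and $V$ a closed $(2k-1)$-manifold with a principal $G$-cover. Some positive multiple $mV$ bounds a manifold $Y$ over which the cover extends to $\wt Y$. The function
\[
\rho(V):G\setminus\{1\}\to\BC,\qquad \rho(V)(g)=\tfrac1m\Sign(g,\wt Y),
\]
does not depend on the choices. It is additive under disjoint union and connected sum, changes sign with the orientation, and vanishes for the trivial cover. It is invariant under $G$-homology cobordism, since the cover of such a cobordism has zero intersection form. We set
\[
\|V\|=\max_{g\ne1}|\rho(V)(g)|.
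\]
This number is unchanged by reversing the orientation or applying an automorphism of $G$. If a generator $a$ of $\BZ/p$ acts on $S^3\subset\BC^2$ with weights $s,s'$ prime to $p$, then the quotient lens space $V$ satisfies
\begin{equation}\label{eqlens}
|\rho(V)(a^j)|=|\cot(\pi js/p)\cot(\pi js'/p)|.
\end{equation}

\begin{Lemma}[Wall Realization]\label{lemwall}
Let $k\ge2$, let $S$ be a closed smooth $(2k-1)$-manifold with finite fundamental group $G$, and let $\chi$ be a complex character of $G$. There are an integer $b\ge1$, closed smooth manifolds $S_m$ for $m\ge1$, and degree one acyclic maps $S_m\to S$, such that
\[
\rho(S_m)=\rho(S)+mb\,(\chi+(-1)^k\overline\chi)\quad\text{on }G\setminus\{1\}.
\]
For $k\ge3$, the maps are homotopy equivalences.
\end{Lemma}

\begin{proof}
The multisignature maps $L_{2k}(\BZ G)$ with finite cokernel to the group of virtual characters $\psi$ with $\overline\psi=(-1)^k\psi$ \cite[\S13A]{Wall}. So some nonsingular form has multisignature $b(\chi+(-1)^k\overline\chi)$. Realize $m$ copies of this form by attaching $k$-handles to $S\times I$, as in \cite[Theorem 5.8]{Wall}, and let $S_m$ be the new boundary.

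For $k=2$, the handles are attached along null-homotopic circles whose equivariant linking matrix is the given form. Since the matrix is invertible, $S_m\to S$ is still a $\BZ G$-homology equivalence, that is, an acyclic map.
\end{proof}

\section{Some Algebraic Lemmas}

In this section, we collect the group theory. The first lemma lets us isolate one summand of a connected sum.

\begin{Lemma}\label{lemfree}
If $\phi:\Lambda_1*\cdots*\Lambda_l\to\Lambda$ is onto with perfect kernel, then $\Lambda=\phi(\Lambda_1)*\cdots*\phi(\Lambda_l)$.
\end{Lemma}

\begin{proof}
The kernel of the natural map $\phi(\Lambda_1)*\cdots*\phi(\Lambda_l)\to\Lambda$ is free, by the Kurosh Subgroup Theorem. It is also a quotient of the perfect group $\ker\phi$, so it is trivial.
\end{proof}

This already gives the obstruction we need when $n$ is even.

\begin{Proposition}\label{propeven}
Let $P$ be an odd-dimensional homology sphere with nontrivial finite fundamental group $G$. Let $\Sigma,\Sigma_1,\ldots,\Sigma_l$ be closed manifolds marked by acyclic maps to $P$. Suppose $\Sigma$ is $G$-homology cobordant to $N'=(\pm\Sigma_1)\#\cdots\#(\pm\Sigma_l)$, where the marking of $N'$ factors through the natural map $\pi_1N'\to G*\cdots*G$. Then $\|\Sigma\|=\|\Sigma_i\|$ for some $i$.
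\end{Proposition}

\begin{proof}
The $G$-cover of $N'$ has the homology of the universal cover of $P$. So the map $G*\cdots*G\to G$ is onto with perfect kernel. A finite group is not a nontrivial free product. By Lemma~\ref{lemfree}, the map is therefore an automorphism on one factor and trivial on the others. The result follows from the additivity and invariance of $\rho$.
\end{proof}

For odd $n$, we need an aspherical acyclic complex with a suitable quotient. We use the device of replacing cells by acyclic aspherical complexes, familiar from the Kan--Thurston theorem \cite{Maunder}.

\begin{Lemma}\label{lemacyclic}
There is a finite, aspherical, acyclic $2$-complex $K_0$ whose fundamental group $\Gamma_0$ maps onto $A_5*A_5$.
\end{Lemma}

\begin{proof}
The presentation complex of $\langle x,y\mid x^3=(xy)^2,\ y^5=(xy)^2\rangle$ is acyclic, and its group maps onto $A_5$. Take the wedge of two copies. The presentation complex of Higman's four-generator group is aspherical and acyclic, and its generators have infinite order \cite{DV}. Replace each of the four $2$-cells of the wedge by an annulus that joins its attaching loop to a generator in a new copy of Higman's complex.

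The result $K_0$ is a graph of aspherical spaces with $\pi_1$-injective edge spaces, so it is aspherical. Collapsing the Higman complexes gives back the wedge. This collapse is a homology equivalence and is onto on $\pi_1$.
\end{proof}

Fix $\sigma\in A_5$ with $\sigma(1)=2$, and let $\sigma_1,\sigma_2$ be its copies in the two free factors. Fix $\gamma\in\Gamma_0$ mapping to $\sigma_2\sigma_1^{-1}$. Note that $\Gamma_0$ is torsion-free and $\gamma\ne1$.

Now let $k\ge2$. For an odd prime $p\equiv1\pmod k$, choose $r$ of order $k$ in $(\BZ/p)^\times$, and set
\[
H_p=\langle a,t\mid a^p=1,\ tat^{-1}=a^r\rangle,\qquad
\Gamma_p=H_p*_{t=\gamma}\Gamma_0.
\]
When $p$ is fixed, we write $H$ and $\Gamma$.

\begin{Lemma}\label{lemgamma}
Every nontrivial finite subgroup of $\Gamma$ is conjugate to $\langle a\rangle$, and the normalizer of $\langle a\rangle$ is $H$. Every subgroup $K\le\Gamma$ has $H^j(K;\BR)=0$ for $j\ge3$.
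\end{Lemma}

\begin{proof}
A finite subgroup fixes a vertex of the Bass--Serre tree, $\Gamma_0$ is torsion-free, and all the torsion of $H$ lies in $\langle a\rangle$. The edge groups are torsion-free, so $\langle a\rangle$ fixes exactly one vertex. Its normalizer fixes that vertex too. Finally, the vertex groups have rational cohomological dimension at most two, and the edge groups have dimension one. Hence $\operatorname{cd}_{\BQ}\Gamma\le2$.
\end{proof}

The group $\Gamma$ is perfect, so it has no nonzero homomorphism to $\BZ$. The next lemma recovers $H$, and with it the exponent of $t$, on a subgroup of index five.

\begin{Lemma}\label{lemretract}
There are a subgroup $\Gamma'\le\Gamma$ of index five, containing every conjugate of $H$, and a retraction $\theta:\Gamma'\to H$ such that $\theta(gag^{-1})=1$ for all $g\in\Gamma\setminus\Gamma'$.
\end{Lemma}

\begin{proof}
We define $\omega:\Gamma\to H^5\rtimes A_5$. On $H$, set
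\[
\omega(a)=(a,1,1,1,1),\qquad \omega(t)=(t,t^{-1},1,1,1).
\]
This respects the relations of $H$. Let $\tau=(t,1,1,1,1)$. On $\Gamma_0$, let $\omega$ factor through $A_5*A_5$, using the standard inclusion on the first factor and its conjugate by $\tau$ on the second. Then $\omega(\gamma)=\tau\sigma\tau^{-1}\sigma^{-1}=\omega(t)$, so $\omega$ is well defined.

Through $\omega$, the group $\Gamma$ acts transitively on $\{1,\ldots,5\}$, and $H$ acts trivially. Let $\Gamma'$ be the stabilizer of $1$, and let $\theta$ be the first coordinate of $\omega$. The only nontrivial coordinate of $\omega(gag^{-1})$ is the one indexed by $g(1)$.
\end{proof}

\section{Homology Spheres of Even Dimension, Part 1}\label{secspheres}

In this section, we construct homology $2k$-spheres with fundamental group $\Gamma_p$, for $k\ge2$.

\begin{Definition}
Let $\wt V$ be a smooth homology $(2k-1)$-sphere with a smooth, orientation-preserving action of $H=H_p$ in which $\langle a\rangle$ acts freely. Let $H$ act on $\BR$, with $a$ acting trivially and $t$ by unit translation. Set
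\[
V=\wt V/\langle a\rangle,\qquad T_V=(\wt V\times\BR)/H.
\]
Thus $T_V$ is an $H$-marked mapping torus of $V$. A \textbf{$p$-core} is a closed $2k$-manifold $T$ with $\pi_1T=H$, together with an $H$-homology cobordism $R$ from some such $T_V$ to $T$. We write $\|T\|=\|V\|$. Two $p$-cores are \textbf{equivalent} if there is a degree one homotopy equivalence between them inducing the identity of $H$.
\end{Definition}

The action of $t$ on $\wt V$ shows that
\begin{equation}\label{eqinv}
\rho(V)(g^r)=\rho(V)(g).
\end{equation}
In degrees strictly between $0$ and $2k-1$, the homology of $V$ is that of $\BZ/p$. The monodromy acts on $H_{2i-1}(V)=\BZ/p$ by $r^{\pm i}$, which is not $1$ for $0<i<k$. By the Wang sequence, every core has the homology of $S^1\times S^{2k-1}$, with $H_1$ generated by $t$.

\begin{Lemma}\label{lemcores}
\begin{enumerate}
\item For every $k\ge2$ and every odd prime $p\equiv1\pmod k$, there are infinitely many equivalent $p$-cores with distinct positive norms. They are smooth if $k\ge3$.
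\item Let $k=2$ and $m\ge2$. For every sufficiently large prime $p$, there are $m$ equivalent smooth $p$-cores with distinct positive norms.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $Q=H/\langle t^{k^2}\rangle$. Its normal subgroup $\langle a,t^k\rangle$ is cyclic of order $pk$ and contains every element of prime order. Inducing a faithful character of this subgroup therefore gives a free linear action of $Q$ on $S^{2k-1}\subset\BC^k$. Its character $\chi$ satisfies $\chi(a)=\sum_{i=0}^{k-1}\zeta^{r^i}$, with $\zeta$ a primitive $p$-th root of unity. The primitive $p$-th roots are linearly independent over $\BQ$, and $-1\notin\langle r\rangle$ when $k$ is odd. Hence $\chi(a)+(-1)^k\overline{\chi(a)}\ne0$.

Apply Lemma~\ref{lemwall} to $S^{2k-1}/Q$ and $\chi$, and let $\wt V_m$ be the $Q$-cover of $S_m$. Then $\rho(V_m)$ is the restriction of $\rho(S_m)$, so $\|V_m\|\to\infty$. The equivariant homology equivalence $\wt V_m\to S^{2k-1}$ gives a degree one acyclic map
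\[
T_{V_m}\to(S^{2k-1}\times\BR)/H.
\]
If $k\ge3$, this is a homotopy equivalence, and we take $T=T_{V_m}$ with $R$ a product. If $k=2$, we take $T=T_{V_m}^+$ and $R$ from (F2). Now pass to a subsequence.

(2) Here $r=-1$. For $1\le c\le m<p$, choose odd positive integers $s,s'$ with $s'\equiv c$ and $ss'\equiv1\pmod p$. Let $\wt V_c=S^3$, with $a$ acting with weights $s,s'$ and $t$ conjugating both coordinates. Take $T=T_{V_c}$, with $R$ a product.

After normalization, $(z,w)\mapsto(z^s,w^{s'})$ is a map $\wt V_1\to\wt V_c$ of degree $ss'\equiv1\pmod{2p}$. It is equivariant for the dihedral group $H/\langle t^2\rangle$ of order $2p$. Modifying it on a free orbit of balls, we obtain an equivariant map of degree one. So these cores are equivalent.

By \eqref{eqlens}, we have $\|V_c\|=\max_j|\cot(\pi j/p)\cot(\pi jc^2/p)|$. Let $[x]$ be the distance from $x$ to $p\BZ$, so that $|\cot(\pi x/p)|\le p/(\pi[x])$. Suppose $p\ge2c^4$. Then $[j][jc^2]\ge c^2$ for all $j\not\equiv0$: either $[j]<p/(2c^2)$ and $[jc^2]=[j]c^2$, or $[j]\ge c^2$. This gives the upper bound $\|V_c\|\le p^2/(\pi^2c^2)$. Taking $j=1$ for a lower bound, we get
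\[
\lim_{p\to\infty}\pi^2\|V_c\|/p^2=1/c^2.
\]
So the norms are positive and distinct for large $p$.
\end{proof}

Let $J$ be a smooth $(2k+1)$-dimensional handlebody, with handles of index at most two, that is homotopy equivalent to $K_0$. Then $\partial J$ is a homology sphere with fundamental group $\Gamma_0$. Given a core $T$, choose framed circles in $T$ and $\partial J$ representing $t$ and $\gamma$. Remove open tubular neighborhoods of them, and glue the exteriors along $S^1\times S^{2k-2}$. Call the result $\Sigma(T)$. It is smooth when $T$ is.

\begin{Lemma}\label{lemspheres}
The manifold $\Sigma(T)$ is a homology sphere with fundamental group $\Gamma$. For a family of equivalent cores, the framed circles can be chosen so that the manifolds $\Sigma(T)$ are homotopy equivalent by maps of degree one.
\end{Lemma}

\begin{proof}
The circles have codimension at least three, so van Kampen's theorem gives the fundamental group. By duality, the exterior of the circle in $T$ is a homology circle, with $H_1$ generated by $t$. It therefore maps to $S^1\times D^{2k-1}$ by a homology equivalence that is the identity on the boundary. This gives a homology equivalence $\Sigma(T)\to\partial J$.

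For the second assertion, choose a framed circle in one core and pull it back to the others using Lemma~\ref{lemstraight}.
\end{proof}

We finish by describing a singular filling of $\Sigma(T)$. Let $\wt R$ be the $H$-cover of $R$, and set
\[
\wt E=(\operatorname{cone}(\wt V)\times\BR)\cup\wt R,\qquad E=\wt E/H.
\]
The space $\wt E$ is acyclic. The quotient $E$ is a compact rational homology manifold with boundary $T$. It is a manifold away from one \textit{singular circle}, whose transverse link is $V$. Let
\[
\cO(T)=E\cup_{S^1\times D^{2k-1}}J,
\]
glued along the neighborhoods of the two framed circles. Then $\partial\cO(T)=\Sigma(T)$.

We have $\cO(T)=\wt\cO(T)/\Gamma$, where $\wt\cO(T)$ is the tree of copies of $\wt E$ and of the contractible universal cover of $J$, glued along copies of $\BR\times D^{2k-1}$. In particular, \textit{$\wt\cO(T)$ is acyclic, and $\Gamma$ acts properly on it.}

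\section{Homology Spheres of Even Dimension, Part 2}\label{secobstruction}

In this section, we show that $\Sigma(T)$ remembers $\|T\|$ up to integer multiples. The marking on the far end of the cobordism is arbitrary, so we need no knowledge of the automorphisms of $\Gamma$.

\begin{Proposition}\label{propodd}
Let $T$ be a $p$-core with $\|T\|>0$, and let $T_i$ be a $p_i$-core for $1\le i\le l$, all of dimension $2k$. Suppose that $\Sigma(T)$, marked by the identity of $\Gamma=\Gamma_p$, is $\Gamma$-homology cobordant to
\[
N'=(\pm\Sigma(T_1))\#\cdots\#(\pm\Sigma(T_l))
\]
with some marking. Then there are an index $i$ and an integer $d\ge1$ with $p_i=p$ and $\|T\|=d\,\|T_i\|$. In particular, $\|T\|\ge\|T_i\|$.
\end{Proposition}

\begin{proof}
Let $W$ be the cobordism, and let $\phi_i:\Gamma_{p_i}\to\Gamma$ be the markings of the summands. Put $\cO=\cO(T)$, let $\cO'$ be the boundary connected sum of the suitably oriented $\cO(T_i)$, and set
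\[
Z=\cO\cup W\cup\cO'.
\]
This is a closed oriented rational homology $(2k+1)$-manifold with $l+1$ singular circles. The $\Gamma$-cover of $W$ extends to a cover $\wt Z\to Z$, branched over these circles. Over $\cO$ it is $\wt\cO=\wt\cO(T)$, and over $\cO(T_i)$ it is induced from $\wt\cO(T_i)$ along $\phi_i$. The action of $\Gamma$ on $\wt Z$ is proper.

Take $\theta:\Gamma'\to H$ from Lemma~\ref{lemretract}, and set
\[
K=\ker\theta,\qquad X=\wt Z/K,\qquad Z'=\wt Z/\Gamma'=X/H,\qquad G=\langle a\rangle.
\]
All transverse links are rational homology spheres, so $X$ is an oriented rational homology manifold. A subscript $K$ will denote the preimage in $X$ of a subspace of $Z$. Cohomology is taken with real coefficients.

\begin{Claim}\label{claimcup}
The product of any two classes in $H^k(X)$ is zero.
\end{Claim}

We first show that $H^j_c(\cO'_K)=0$ for $j\ge3$. The space $\cO'$ is made of pieces $E_i$ and copies of $J$, glued along thickened circles and balls. The cobordism inside $E_i$ is an $H_{p_i}$-homology cobordism, and the cover of it factors through $H_{p_i}$. So the preimage of $E_i$ has the same compactly supported cohomology as the preimage of its singular circle, which is one-dimensional. The preimages of the copies of $J$ are properly homotopy equivalent to $2$-complexes, and those of the gluing regions to complexes of dimension at most one. The Mayer--Vietoris sequence gives the vanishing.

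Since $W$ is a $\Gamma$-homology cobordism, excision and duality now give
\[
H^k(X,\cO_K)\cong H^k(X,\cO_K\cup W_K)\cong H^k(\cO'_K,\partial\cO'_K)\cong H^{k+1}_c(\cO'_K)^*=0.
\]
So $H^k(X)\to H^k(\cO_K)$ is injective.

Because $K$ acts properly on $\wt Z$, the real cohomology of $X$ is that of the Borel construction. This gives a ring homomorphism $H^*(K)\to H^*(X)$. Its composite with restriction to $\cO_K$ is an isomorphism, since $\wt\cO$ is acyclic. Hence $H^k(K)\to H^k(X)$ is onto. Finally, $H^{2k}(K)=0$ by Lemma~\ref{lemgamma}. This proves the claim.

\medskip

The composite $\Gamma'\to H\to H/G=\BZ$ kills all finite subgroups, so it is represented by a map $Z'\to S^1$. Arrange that, near each circle of $Z'$ lying over a singular circle, this map is the projection to that circle followed by a covering map or a constant map. Make the map transverse to a point that is not one of the constant values. It lifts to a proper, $G$-invariant function $X\to\BR$. A corresponding level set $Y$ is a closed rational homology $2k$-manifold with an action of $G$. It divides $X$ into two halves, $X_-$ and $X_+$.

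\begin{Claim}\label{claimsig}
The $G$-signature of $Y$ is zero.
\end{Claim}

Let $A_\pm$ and $I_\pm$ be the images in $H^k(Y)$ of $H^k(X_\pm)$ and $H^k_c(X_\pm)$, respectively. By duality, a class in $H^k(Y)$ is orthogonal to $A_\pm$ exactly when its coboundary in $H_c^{k+1}(X_\pm,Y)$ vanishes. Thus $A_\pm^\perp=I_\pm$. Since $I_\pm\subset A_\pm$, both $I_+$ and $I_-$ are isotropic.

By Mayer--Vietoris, $A=A_+\cap A_-$ is the image of $H^k(X)$. It is isotropic by Claim~\ref{claimcup}. So the $G$-signature of $Y$ is that of the nonsingular form on
\[
A^\perp/A=(I_++I_-)/A.
\]
Complexify, and pass to the associated Hermitian form. Each $G$-isotypic summand is nonsingular and is spanned by two isotropic subspaces, so its signature is zero. This proves the claim.

\medskip

Remove from $Y$ small invariant open cones about the points lying over the singular circles. This does not change the intersection form, and it leaves a compact manifold on which $G$ acts freely. By Claim~\ref{claimsig},
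\begin{equation}\label{eqsum}
\sum_L\rho(L)=0,
\end{equation}
where $L$ runs over the links of the removed points in $Y/G$, with their induced $G$-covers. It remains to find the links whose $G$-cover is nontrivial.

Since $\Gamma'$ contains every conjugate of $H$, the singular circle of $\cO$ has five lifts to $Z'$, each of degree one. By Lemma~\ref{lemretract}, the $G$-cover of the link is trivial along four of them. Along the fifth, $\theta$ is the identity of $H$. This lift meets $Y/G$ once and contributes $\pm\rho(V)$, where $V$ belongs to the core $T$.

Now consider $\cO'$. The $\Gamma$-cover of $N'$ has the homology of the universal cover of $\Sigma(T)$. So the marking of $N'$ is onto with perfect kernel. By Lemma~\ref{lemfree}, $\Gamma$ is the free product of the images of the $\phi_i$. Nontrivial subgroups of different free factors are never conjugate, whereas all nontrivial finite subgroups of $\Gamma$ are conjugate. Therefore $\phi_i(a)\ne1$ for at most one index $i$. The other indices contribute nothing to \eqref{eqsum}. As $\rho(V)\ne0$, there is exactly one such index.

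For this $i$, Lemma~\ref{lemgamma} shows that $p_i=p$. It also shows that, after conjugating $\phi_i$, we have $\phi_i(G)=G$ and $\phi_i(H)\subset H$. Write $\phi_i(t)\in t^{\pm d}G$ with $d\ge0$. As before, the singular circle has five lifts, and only one of them has a link with nontrivial $G$-cover. That lift meets $Y/G$ in $d$ points, all with the same sign.

Each of these $d$ links is the manifold $V_i$ belonging to $T_i$. Their $G$-covers differ only through conjugation by powers of $t$, so they have the same $\rho$-invariant by \eqref{eqinv}. Thus \eqref{eqsum} says that
\[
\rho(V)=\pm d\cdot\rho(V_i)\circ\alpha
\]
for some automorphism $\alpha$ of $G$. Taking norms gives $\|T\|=d\,\|T_i\|$, and $d\ge1$ because $\|T\|>0$.
\end{proof}

Take $k=2$ and $l=1$, and use the cores of Lemma~\ref{lemcores}(2). We obtain arbitrarily large families of smooth homology $4$-spheres that are homotopy equivalent and pairwise not topologically h-cobordant.

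\section{Manifold Topology}

We now prove the main theorems.

\begin{Restate}{thmA}
For every odd $n\ge5$, there are infinitely many compact contractible $n$-manifolds whose interiors are properly homotopy equivalent and pairwise non-homeomorphic. For $n\ge7$, the compact manifolds can be taken smooth. For $n=5$, there are arbitrarily large finite families in which they are smooth.
\end{Restate}

\begin{proof}
Write $n=2k+1$, and take a family of cores from Lemma~\ref{lemcores}. By Lemma~\ref{lemspheres}, the homology spheres $\Sigma(T)$ are homotopy equivalent. By (F1), they bound compact contractible manifolds $C(T)$, which can be taken smooth when the cores are smooth. The interiors are properly homotopy equivalent by Lemma~\ref{lemstack}, applied with $W_j=\Sigma(T)\times I$ and $c_j$ the identity for $j\ge1$.

Suppose $\|T\|<\|T'\|$ and $\Int C(T)\cong\Int C(T')$. Then an open collar with boundary $\Sigma(T)$ contains one with boundary $\pm\Sigma(T')$. Lemma~\ref{lemcompare} and Proposition~\ref{propodd} give $\|T\|\ge\|T'\|$, a contradiction.
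\end{proof}

For even $n=2k$, we use the following homology spheres. If $n=4$, let $P$ be the Poincar\'e homology sphere. If $n\ge6$, let $P$ be a smooth homology $(n-1)$-sphere with fundamental group $SL_2(\mathbb F_7)$; one exists by \cite{Kervaire}, since this group is superperfect. Let $\chi$ be the trivial character if $k$ is even, and a non-real character of $SL_2(\mathbb F_7)$ if $k$ is odd. Then $\chi+(-1)^k\overline\chi$ is nonzero at some nontrivial element. After passing to a subsequence, Lemma~\ref{lemwall} gives smooth homology spheres $S_m\to P$ with
\begin{equation}\label{eqeven}
\|S_1\|<\|S_2\|<\cdots.
\end{equation}

\begin{Restate}{thmB}
For every $n\ge4$, there is a continuum of smooth contractible open $n$-manifolds that are properly homotopy equivalent and pairwise non-homeomorphic.
\end{Restate}

\begin{proof}
By (F3), it suffices to construct topological manifolds.

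Suppose $n$ is even. For an infinite set $\Omega=\{m_1<m_2<\cdots\}$ of positive integers, let $M_\Omega=M(S_{m_1},S_{m_2},\ldots)$. These manifolds are properly homotopy equivalent by Proposition~\ref{propsum}, with every $P_i=P$.

Assume $M_\Omega\cong M_{\Omega'}$, and fix $j$. Mark the collar $U_j$ of $M_\Omega$ by projecting its fundamental group onto the last free factor. Its interior contains one of the collars $U'_l$ of $M_{\Omega'}$, and the marking of $\partial U'_l$ factors through $\pi_1U'_l$. By Lemma~\ref{lemcompare} and Proposition~\ref{propeven}, we have $\|S_{m_j}\|=\|S_{m'}\|$ for some $m'\in\Omega'$. So $m_j\in\Omega'$ by \eqref{eqeven}. Hence $\Omega\subset\Omega'$, and by symmetry $\Omega=\Omega'$.

Suppose $n=2k+1$. By Lemma~\ref{lemcores} and Dirichlet's theorem, there are primes $p_1<p_2<\cdots$ and equivalent smooth $p_i$-cores $T_i^0,T_i^1$ with $0<\|T_i^0\|<\|T_i^1\|$. For a sequence $\epsilon$ of zeros and ones, let
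\[
M_\epsilon=M\bigl(\Sigma(T_1^{\epsilon_1}),\Sigma(T_2^{\epsilon_2}),\ldots\bigr).
\]
These manifolds are properly homotopy equivalent by Lemma~\ref{lemspheres} and Proposition~\ref{propsum}, with $P_i=\Sigma(T_i^0)$.

Assume $M_\epsilon\cong M_{\epsilon'}$, where $\epsilon_j=0$ and $\epsilon'_j=1$. Mark the collar $U_j$ of $M_\epsilon$ by projection onto $\Gamma_{p_j}$, and compare it with a smaller collar of $M_{\epsilon'}$. The only $p_j$-core used in $M_{\epsilon'}$ is $T_j^1$. So Lemma~\ref{lemcompare} and Proposition~\ref{propodd} give $\|T_j^0\|\ge\|T_j^1\|$, a contradiction.
\end{proof}

\begin{Restate}{thmC}
For every $n\ge5$, there are arbitrarily large finite families of closed aspherical $n$-manifolds whose universal covers are properly homotopy equivalent and pairwise non-homeomorphic. For $n\ge6$, there are infinite families.
\end{Restate}

\begin{proof}
If $n$ is even, let $\Sigma$ range over the spheres $S_m$. If $n$ is odd, let it range over the spheres $\Sigma(T)$ for a smooth family of cores from Lemma~\ref{lemcores}. Put $\widehat\Sigma=\Sigma\#(-\Sigma)$ and $C=\Delta\natural(-\Delta)$, where $\Delta$ is a contractible PL manifold bounded by $\Sigma$. Note that $C$ has an orientation-reversing self-homeomorphism.

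Apply Davis's reflection group construction \cite{Davis} to $C$, using a flag PL triangulation of $\widehat\Sigma$. It gives a closed aspherical manifold whose universal cover $\mathcal D_\Sigma$ is the union of the interiors of compact manifolds $C_1\subset C_2\subset\cdots$. Here $C_1=C$, and $C_{j+1}$ is obtained from $C_j$ by attaching a copy of $C$ along a ball in the boundary of each.

Remove successively thinner open boundary collars from the $C_j$, so that each smaller manifold lies in the interior of the next and they still exhaust $\mathcal D_\Sigma$. This presents $\mathcal D_\Sigma$ as a stack with layers $(\partial C_j\times I)\natural C$. By the disk theorem, the positions of the attaching balls do not matter, and by the symmetry of $C$, neither do the orientations of its copies. Thus
\[
\mathcal D_\Sigma\cong M(\widehat\Sigma,\widehat\Sigma,\ldots).
\]
The manifolds $\widehat\Sigma$ are homotopy equivalent by maps of degree one, so the $\mathcal D_\Sigma$ are properly homotopy equivalent by Proposition~\ref{propsum}.

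Suppose $\mathcal D_\Sigma\cong\mathcal D_{\Sigma'}$. Mark the first collar of $\mathcal D_\Sigma$ by projecting $\pi_1\widehat\Sigma$ onto its first free factor. By Lemma~\ref{lemcompare}, $\Sigma$ is $\pi_1\Sigma$-homology cobordant to a sum of copies of $\pm\Sigma'$. The same holds with the roles exchanged. By Proposition~\ref{propeven} or Proposition~\ref{propodd}, the two associated norms agree, so $\Sigma=\Sigma'$.
\end{proof}

\begin{Remark}
Kim's rigidity theorem in dimension four needs \textit{both} manifolds to be interiors of compact manifolds. Apply (F2) to $S_m\times I$, stack infinitely many copies of the result, and cap off the bottom with a contractible manifold. By Lemma~\ref{lemstack}, the manifolds so obtained are all properly homotopy equivalent to the interior of the contractible manifold bounded by the Poincar\'e sphere. By Lemma~\ref{lemcompare} and Proposition~\ref{propeven}, no two of them are homeomorphic.
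\end{Remark}

\begin{Remark}
We do not know whether Theorem~\ref{thmC} holds for $n=4$. We also do not know whether, for $n=5$, the infinite family in Theorem~\ref{thmA} can be made of smooth compact manifolds. The interiors in that family are smoothable, by (F3).
\end{Remark}

\end{document}
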